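\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage[a4paper,textwidth=17cm,textheight=23.25cm,centering]{geometry}
\usepackage{hyperref}

\newcommand{\id}{\mathbbm{1}}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\sg}{\mathsf g}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\dx}{\,{\rm d}x}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title{The mixed Taylor--Boole Kirchhoff--Love shell model: the exact thickness range for the existence of minimizers}
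\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghiba, Giang and Ureche derived three nonlinear shell models from the Ciarlet--Geymonat energy. They showed that the first two have minimizers for all geometrically admissible thicknesses $h$, and that the third has minimizers when its quadratic volumetric term is strictly convex. We find the exact range for the third model. There is an explicit number $h_*$, depending only on the curvatures of the reference midsurface, such that the energy is weakly lower semicontinuous if and only if $h\le h_*$. In this range a minimizer exists for every dead load. If $h>h_*$ and the midsurface is of class $C^3$, then some bounded body force admits no minimizer, whatever the Lam\'e coefficients and the clamped part of the boundary. For a spherical shell of radius $R$, the known bound $h<1.1547\ldots R$ is replaced by the optimal bound $h\le1.5705\ldots R$. We also characterize the lower semicontinuity of the model whose quadratic volumetric term is truncated at order $h^3$. This term is never convex, but minimizers exist for plates and minimal surfaces of every admissible thickness.
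\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

This paper determines the thicknesses for which a nonlinear shell model of Ghiba, Giang and Ureche \cite{GGU} has a minimizer under every dead load.

Let $\omega\subset\R^2$ be a bounded Lipschitz domain and let $y_0\in C^2(\overline\omega;\R^3)$ be an immersion. For a surface $m:\omega\to\R^3$ we write $n_m$ for the unit normal, ${\rm a}_m$ for the area element, ${\rm I}_m,{\rm II}_m$ for the first two fundamental forms, and $\kappa_{i,m}$, ${\rm H}_m$, ${\rm K}_m$ for the principal, mean and Gaussian curvatures. We always assume the geometric condition
\begin{equation}\label{geom}
h\max_{i=1,2}\max_{\overline\omega}|\kappa_{i,y_0}|<2,
\end{equation}
which says that $\Theta=y_0+x_3n_{y_0}$ is an immersion for $|x_3|\le h/2$. The material has the Ciarlet--Geymonat energy \cite{CG}
\[
W_{\rm CG}(F)=\frac\mu2(|F|^2-3)+\frac\lambda4\big((\det F)^2-1\big)-\frac{\lambda+2\mu}2\log\det F,\qquad\lambda,\mu>0.
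\]

In \cite{GGU} this energy is evaluated on the Kirchhoff--Love deformations $m+x_3n_m$, and the integral through the thickness is approximated in three ways. Models I and II treat both volumetric terms by quadrature. They have minimizers under \eqref{geom} alone \cite[Theorems 3.17 and 3.18]{GGU}. Model III treats the logarithm by Boole's rule and the two quadratic terms by Taylor expansion through order $h^5$. Its functional is
\begin{equation}\label{J3}
\mathcal J_3(m)=\mathcal E(m)-\mathcal L(m,n_m),\qquad
\mathcal E(m)=\int_\omega\big[W^{(1)}_{\rm shell}+W^B_{\log}+W^T_{\rm vol}\big]{\rm a}_{y_0}\dx ,
\end{equation}
where $\mathcal L$ is the load potential; the density is written out in \eqref{W}. For this model, \cite[Theorem 3.19]{GGU} gives a minimizer under the further condition $h<h_0^{(3)}$, that is,
\begin{equation}\label{old}
240h^2{\rm H}_{y_0}^2+9h^4{\rm K}_{y_0}^2-12h^2{\rm K}_{y_0}<320\quad\text{on }\overline\omega .
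\end{equation}
This is the condition for $W^T_{\rm vol}$ to be strictly convex in $({\rm a}_m,{\rm a}_m{\rm H}_m,{\rm a}_m{\rm K}_m)$. We know of no existence result for Model III beyond it.

We show that \eqref{old} can be weakened but cannot be dropped. Let
\begin{equation}\label{P}
\cP(\vartheta,K):=60+40\vartheta-4K+42\vartheta K-30\vartheta^3+12K^2-24\vartheta^2K-18\vartheta K^2-9K^3 .
\end{equation}
At a point where ${\rm K}_{y_0}>0$, consider the polynomial $h\mapsto\cP(h|{\rm H}_{y_0}|,h^2{\rm K}_{y_0}/4)$. Its coefficients of degrees $0$ and $1$ are positive. The others are negative, because ${\rm H}_{y_0}^2\ge{\rm K}_{y_0}$. It therefore has exactly one positive root, at which it changes sign. Let $h_*$ be the infimum of these roots, with $h_*=+\infty$ if ${\rm K}_{y_0}\le0$ everywhere. Theorem~\ref{existence}, Proposition~\ref{notlsc} and Theorem~\ref{nonexistence} give
\begin{equation}\label{main}
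h\le h_*\iff\mathcal E\text{ is weakly lower semicontinuous}\iff\mathcal J_3\text{ has a minimizer for every load}.
\end{equation}
The construction of a load without minimizer assumes $y_0\in C^3(\omega;\R^3)$. The other implications need only $y_0\in C^2(\overline\omega;\R^3)$.

The admissible class, the area-weighted curvatures and their weak continuity come from Anicic \cite{An18,An19}, who adapted Ball's method \cite{Ball} to shells. Related existence theorems are due to Ciarlet, Gogu and Mardare \cite{CGM} and to Giang \cite{Giang}. Mariano and Mucci \cite{MM} consider shell energies that depend on the minors of the Gauss graph. We use one quantity beyond those of \cite{An18,GGU}, namely ${\rm a}_m|\kappa_{1,m}-\kappa_{2,m}|$, which is a convex function of the minors of $\nabla(m,n_m)$. The new point is Lemma~\ref{logconvex}. It shows that, on the admissible states, this quantity compensates for the indefiniteness of $W^T_{\rm vol}$ up to $h=h_*$.

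The failure of lower semicontinuity does not in itself rule out minimizers. Ball and Murat \cite{BM} obtain nonattainment for integrands that are not quasiconvex by adding a suitable nonlinear term of lower order. Here only affine terms may be added. Since $|n_m|=1$, a dead load can produce the penalization $|n_m-n_*|^2$ for a given unit field $n_*$, but it cannot penalize $m$ in this way. We therefore construct a null Lagrangian with variable coefficients which touches the energy along a laminate. Estimates for Jacobians with variable coefficients are used to prove global minimality by Bevan, Kru\v z\'ik and Valdman \cite{BKV}. The pairs of states in our laminate belong to the jump set in the sense of Grabovsky and Truskinovsky; see \cite{GT}. We also use the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}.

\section{The model and the structure of its energy}

\subsection{The variational problem}

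Let $\gamma_{y_0}$ be a nonempty relatively open subset of $\partial\omega$. The admissible class of \cite{GGU} is
\begin{align*}
V^h:=\big\{m\in{\rm W}^{1,2}(\omega;\R^3)\ \big|\ &{\rm a}_m\in{\rm L}^2(\omega),\quad{\rm a}_m>0\text{ a.e.},\quad n_m\in{\rm W}^{1,2}(\omega;\R^3),\\
&h|\kappa_{i,m}|<2\text{ a.e. for }i=1,2,\quad(m,n_m)=(y_0,n_{y_0})\text{ on }\gamma_{y_0}\big\}.
\end{align*}
We write $u=(m,n_m)$ and $u_0=(y_0,n_{y_0})$. A \emph{load} is a continuous affine functional on ${\rm W}^{1,2}(\omega;\R^6)$. Weak lower semicontinuity refers to sequences and limits in $V^h$ with $u_k\rightharpoonup u$ in ${\rm W}^{1,2}$.

Multiplying $y_0$, $m$ and $h$ by the same positive factor multiplies $\mathcal E$ by a constant. \emph{In all computations we therefore take $h=2$.} We abbreviate the curvatures of $y_0$ to $k_1,k_2,H,K$. Then $|k_i|<1$, and
\[
b(t):=(1-k_1t)(1-k_2t)=1-2Ht+Kt^2>0\quad\text{on }[-1,1].
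\]
Let $\mathbb P_j$ be the space of polynomials of degree at most $j$, and put $[P]:=\frac12\int_{-1}^1P\,{\rm d}t$. For $P\in\mathbb P_4$ and $p\in\mathbb P_2$ define
\[
\Lambda(P):=\big[\text{Taylor polynomial of degree $4$ of $P/b$ at }t=0\big],\qquad Q(p):=\Lambda(|p|^2).
\]
The second definition also applies to vector-valued and complex polynomials. Note that $\Lambda(bp)=[p]$ for $p\in\mathbb P_2$.

At a given point, rotate $n_m$ to $e_3$ and delete the two zero rows of the rotated $\nabla u$. The result, which we call the \emph{state} of $m$, lies in
\[
\cS:=\big\{F=(E,G)\in\R^{4\times2}\ \big|\ \det E>0,\ G=-SE,\ S\in{\rm Sym}(2),\ |S|_{\rm op}<1\big\}.
\]
It is determined up to the action of ${\rm SO}(2)$, and the eigenvalues of $S$ are the $\kappa_{i,m}$. The set $\cS$ is a connected smooth hypersurface, open in the quadric $E^TG=G^TE$. On $\cS$, every $2\times2$ minor of $F$ is bounded by $C\det E$.

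Let $(w_1,w_2)$ be a positively oriented orthonormal eigenbasis of ${\rm I}_{y_0}^{-1/2}{\rm II}_{y_0}{\rm I}_{y_0}^{-1/2}$, with eigenvalues $k_1,k_2$. Set
\[
\xi_i(t):=(E+tG){\rm I}_{y_0}^{-1/2}w_i,\qquad p_F(t):=\det(\xi_1|\xi_2)=\det(E+tG)/{\rm a}_{y_0}.
\]
For $F\in\cS$, the polynomial $p_F$ belongs to the cone
\[
\mathcal C:=\{a(1-\kappa_1t)(1-\kappa_2t)\mid a>0,\ |\kappa_1|,|\kappa_2|<1\}.
\]
Boole's rule has nodes $(t_j)=(-1,-\frac12,0,\frac12,1)$ and weights $(\omega_j)=\frac1{90}(7,32,12,32,7)$. The integrand $W$ of $\mathcal E$ is given by
\begin{equation}\label{W}
\begin{split}
\frac{W}{2{\rm a}_{y_0}}={}&\frac\mu2\Big(Q\big((1-k_2t)\xi_1\big)+Q\big((1-k_1t)\xi_2\big)-2[b]\Big)+\frac\lambda4\big(Q(p_F)-[b]\big)\\
&-\frac{\lambda+2\mu}2\sum_j\omega_jb(t_j)\log\frac{p_F(t_j)}{b(t_j)} .
\end{split}
\end{equation}
The three terms are $W^{(1)}_{\rm shell}/h$, $W^T_{\rm vol}/h$ and $W^B_{\log}/h$. For the second term this is formula \eqref{Qrxy} below. For the first, expansion gives
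\[
Q\big((1-k_2t)(e+tg)\big)=|e|^2+\tfrac13|g|^2+(k_1-k_2)\Big(\big(\tfrac13+\tfrac{k_1^2}5\big)\big(k_1|e|^2+2\langle e,g\rangle\big)+\tfrac{k_1}5|g|^2\Big),
\]
which is the expression in \cite[Lemmas 3.7 and 3.9]{GGU}. By \cite[Proposition 3.10]{GGU}, this form is uniformly positive definite for $|k_1|,|k_2|<1$. Hence
\begin{equation}\label{split}
W=q(F)+V(p_F),\qquad V(p)=\lambda'Q(p)-\sum_jc_j\log p(t_j)+{\rm const},
\end{equation}
where $q$ is a positive definite quadratic form on $\R^{4\times2}$ and $\lambda',c_j>0$.

The function $W=W(\sg,F)$ depends on $x$ only through $\sg=({\rm I}_{y_0},{\rm II}_{y_0})$. It is smooth in $(\sg,F)$ for $F$ in a neighbourhood of $\cS$ in $\R^{4\times2}$. It is unchanged when $t$, $k_i$ and $G$ all change sign, so in pointwise arguments we may assume $H\ge0$.

\subsection{The quadratic volumetric term}

We use two sets of coordinates on $\mathbb P_2$. The first is given by $p=rb-2Xt+Yt^2$, so that $r=p(0)$. With $\varrho:=5-3K\in(2,8)$ we have
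\begin{equation}\label{Qrxy}
Q(p)=\Big(1+\frac K3\Big)r^2+\frac23rY+\frac{4\varrho}{15}X^2+\frac15(Y-4HX)^2=Q_+(p)-\Delta r^2,
\end{equation}
where
\[
Q_+:=\frac15Z^2+\frac{4\varrho}{15}\widetilde X^2,\quad Z:=Y-4HX+\frac53r,\quad\widetilde X:=X+\frac{5H}\varrho r,\quad\Delta:=\frac{20H^2}{3\varrho}-\frac{4+3K}9 .
\]
Thus $Q$ is positive definite exactly when $\Delta<0$, which is condition \eqref{old}. Define
\[
L_k(p_0+p_1t+p_2t^2):=k^2p_0+kp_1+p_2 .
\]
This functional vanishes on the multiples of $1-kt$, and $L_{\pm1}(p)=p(\pm1)$. Substitution and the Cauchy--Schwarz inequality give
\begin{equation}\label{Lk}
L_k(p)+R_kr=Z+2(2H-k)\widetilde X,\qquad|L_k(p)+R_kr|^2\le C_kQ_+(p),
\end{equation}
with
\[
R_k:=\frac\varrho3+(2H-k)\Big(k+\frac{10H}\varrho\Big),\qquad C_k:=5+\frac{15(2H-k)^2}\varrho .
\]

The second set of coordinates is given by
\[
4p=\alpha(1+t)^2+2\beta(1-t^2)+\gamma(1-t)^2,\qquad\alpha=p(1),\quad\beta=p_0-p_2,\quad\gamma=p(-1).
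\]
On $\mathcal C$ these coordinates are positive, and
\[
D(p):=\beta^2-\alpha\gamma=a^2(\kappa_1-\kappa_2)^2 .
\]
With $N_j:=\Lambda\big((1+t)^j(1-t)^{4-j}\big)$ for $j=0,\dots,4$, we have
\begin{align}
16Q&=N_4\alpha^2+4N_3\alpha\beta+2N_2\alpha\gamma+\big(4N_2\beta^2+4N_1\beta\gamma+N_0\gamma^2\big),\label{QN}\\
16N_2Q&=(N_3\alpha+2N_2\beta+N_1\gamma)^2+(N_2N_4-N_3^2)\alpha^2+(N_0N_2-N_1^2)\gamma^2-2(N_1N_3-N_2^2)\alpha\gamma.\label{QN2}
\end{align}
We call $(N_j)$ \emph{log-convex} if all $N_j$ are positive and $N_j^2\le N_{j-1}N_{j+1}$ for $j=1,2,3$. In terms of the Taylor coefficients $b_l=\sum_{i=0}^lk_1^ik_2^{l-i}$ of $1/b$,
\begin{equation}\label{Nj}
\begin{gathered}
15N_2=8-b_2+3b_4,\qquad15N_3=12+4b_1+5b_2+6b_3+3b_4,\\
15N_4=48+32b_1+23b_2+12b_3+3b_4 .
\end{gathered}
\end{equation}
Inserting $b_0=1$, $b_1=2H$ and $b_{l+1}=2Hb_l-Kb_{l-1}$ yields
\begin{equation}\label{NP}
225\,(N_2N_4-N_3^2)=4\,\cP(2H,K).
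\end{equation}

\begin{lemma}\label{algebra}
Assume that $H\ge0$ and $\Delta\ge0$. Then:
\begin{itemize}
\item[(i)] $K>0$ and $H^2\ge\frac13$.
\item[(ii)] $Q$ is positive definite on $\{p(1)=0\}$, and $Q(p)\ge-\frac{10}9H^2p(1)^2$ on $\mathbb P_2$. If $Q(p)<0$, then $p(0)p(1)<0$.
\item[(iii)] $Q>0$ on $\overline{\mathcal C}\setminus\{0\}$.
\item[(iv)] If $\cP(2H,K)\ge0$, then $(N_j)$ is log-convex.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $2H-1<K\le H^2$, and $\Delta\ge0$ means $60H^2\ge(4+3K)(5-3K)$. If $K\le0$, then $H<\frac12$, and the last product exceeds $5(1+6H)>60H^2$. Hence $K>0$. For $K\le\frac13$ the product is at least $20$, so $H^2\ge\frac13$. For $K>\frac13$ we use $H^2\ge K$.

(ii) Put $s=2H-1\in(0,1)$, so that $R_1>0$. Expansion gives
\[
\varrho(R_1^2-\Delta C_1)=\varrho\Big(\frac\varrho3+s\Big)^2+10s(1+s)\Big(\frac\varrho3+s\Big)-\frac{25}3(1+s)^2+\frac59(4+3K)(\varrho+3s^2).
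\]
Here $\frac\varrho3+s=\frac53-b(1)\ge\frac53-(1-H)^2\ge\frac{17}{12}$. Moreover $K>0$ and $\varrho\ge5-\frac34(1+s)^2$. Therefore
\[
\varrho(R_1^2-\Delta C_1)\ge4\varrho+14s(1+s)-\frac{25}3(1+s)^2+\frac{20}3s^2\ge\frac{26}3(1-s+s^2)>6 .
\]
Let $\eta=\frac{10}9H^2$. Since $\varrho\Delta\le6\eta$, we obtain $\Delta(C_1+1/\eta)<R_1^2$. By \eqref{Lk},
\[
R_1^2r^2\le(C_1+1/\eta)\big(Q_+(p)+\eta\,p(1)^2\big),
\]
and the first two assertions follow. If $Q(p)<0$, then $|p(1)+R_1r|^2\le C_1\Delta r^2<R_1^2r^2$, so $p(1)$ and $r$ have opposite signs.

(iii) By (ii), the bracket in \eqref{QN} is positive definite. In particular $N_0,N_2>0$ and $N_0N_2>N_1^2$. By (i) we have $k_1,k_2>0$, so \eqref{Nj} gives $N_3,N_4>0$. Thus $Q>0$ whenever $\alpha,\beta,\gamma\ge0$ are not all zero.

(iv) By \eqref{NP} and the proof of (iii), it remains to show that $N_1N_3>N_2^2$. Let $p_*$ have the coordinates $r=1$, $Z=\widetilde X=0$. Then $Q(p_*)=-\Delta\le0$ and $p_*(\pm1)=-R_{\pm1}$. Since $10H>5>\varrho$, we also have $R_{-1}>0$. Hence $\alpha\gamma>0$ at $p_*$. In \eqref{QN2} the first two terms are nonnegative and the third is positive at $p_*$. The last term must therefore be negative.
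\end{proof}

By (iii) and the compactness of $\overline\omega$, we have $Q(p)\ge c|p|^2$ on $\mathcal C$. So for every thickness satisfying \eqref{geom},
\begin{equation}\label{coercive}
W(\sg,F)\ge c\Big(|F|^2+(\det E)^2+\sum_j|\log p_F(t_j)|\Big)-C\qquad\text{on }\cS .
\end{equation}

\subsection{The energy well at the reference configuration}

Since $Q$ may be indefinite, it is not evident that $W$ is nonnegative. We need this fact in Section~\ref{sec-non}.

\begin{proposition}\label{ground}
Assume \eqref{geom}, and let $F^0(x)$ be the state of $y_0$ at $x$. Then $W(\sg(x),\cdot)$ and its derivative on $\R^{4\times2}$ vanish at $F^0(x)$. There is $c>0$ such that
\[
W(\sg(x),F)\ge c\dist^2\big(F,{\rm SO}(2)F^0(x)\big)\qquad\text{for all }x\in\overline\omega,\ F\in\cS .
\]
\end{proposition}

\begin{proof}
Identify $\R^2$ with $\mathbb C$, write $p=p_F$, and put
\[
\psi:=(1-k_2t)\xi_1+{\rm i}(1-k_1t)\xi_2,\qquad\phi(J):=J-1-\log J,\qquad\cB:=\sum_j\omega_jb(t_j)\,\phi\Big(\frac{p(t_j)}{b(t_j)}\Big).
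\]
The mixed term in $|\psi|^2$ is $-2bp$, and Boole's rule is exact on $\mathbb P_2$. Hence
\begin{equation}\label{well}
\frac W{2{\rm a}_{y_0}}=\frac\mu2\big(Q(\psi)+2\cB\big)+\frac\lambda4\big(Q(p-b)+2\cB\big).
\end{equation}
At $F^0(x)$ we have $\psi=0$ and $p=b$, which proves the first assertion. Now let $F\in\cS$ and $H\ge0$, and write $p=a(1-2H_Ft+K_Ft^2)$. We use the elementary bounds
\[
\phi(J)\ge\frac{(J-1)^2}{2\max\{1,J\}},\qquad\phi(J)\ge(\sqrt J-1)^2 .
\]

\emph{Step 1: $Q(p-b)+2\cB\ge0$.} We may assume that $Q(p-b)<0$, so Lemma~\ref{algebra} applies. The polynomial $p-b$ has $r=a-1$ and $X=a(H_F-H)$. By \eqref{Qrxy} we must have $rY<0$. We must also have $XY>0$, since otherwise $Q\ge r^2+\frac23rY+\frac15Y^2\ge0$. Thus $rX<0$.

If $r<0$, then $a<1$ and $H_F>H$, so $p(1)\le a(1-H_F)^2\le(1-H)^2$. If $r>0$, then Lemma~\ref{algebra}(ii) gives $p(1)<b(1)\le(1-H)^2$. In both cases the node $t=1$ gives
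\[
2\cB\ge\frac7{90}\,\frac{(p(1)-b(1))^2}{(1-H)^2}\ge\frac{10}9H^2\big(p(1)-b(1)\big)^2\ge-Q(p-b),
\]
because $H^2(1-H)^2\le\frac1{16}$.

\emph{Step 2: $4a(H_F-H)^2\le150\,\cB$.} Let the subscripts $\pm$ and $0$ denote values at $t=\pm\frac12$ and $t=0$. Put $\zeta=\sqrt p-\sqrt b$ and $s=\sqrt{p/a}+\sqrt b$. Then
\[
2\sqrt a\,(H_F-H)=s_-\big(\zeta_--\sqrt{b_-}\,\zeta_0\big)-s_+\big(\zeta_+-\sqrt{b_+}\,\zeta_0\big).
\]
We have $\sqrt{b_\pm}\in[\frac12,\frac32]$ and $\sqrt{b_+}+\sqrt{b_-}\le2$, and the same holds for $p/a$. Hence $s_+^2+s_-^2\le10$, and the coefficient of $\zeta_0$ has modulus at most $4$. The Cauchy--Schwarz inequality bounds the square of the right-hand side by $(10\cdot\frac{90}{32}+16\cdot\frac{90}{12})\cB\le150\,\cB$.

\emph{Step 3: $Q(\psi)+2\cB\ge c(|\psi|^2+\cB)$}, where $|\psi|$ now denotes the norm of the coefficients. Write $k_{1,2}=H\pm\sigma$ with $0\le\sigma<1-H$. Write $Sz=H_Fz+B\bar z$, where $|H_F|+|B|<1$. Let $d_\pm=\frac12(\xi_1(0)\mp{\rm i}\xi_2(0))$. Then $a=|d_+|^2-|d_-|^2$, and after a rotation $\sqrt a\le d_+\le\sqrt a+|d_-|$. We compute
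\begin{equation}\label{psi}
\tfrac12\psi=(1-Ht)\big((1-H_Ft)d_--tBd_+\big)+\sigma t\big((1-H_Ft)d_+-tB\bar d_-\big).
\end{equation}
Thus $r=\psi(0)=2d_-$ and $L_H(\psi)=2\sigma\big((H-H_F)d_+-B\bar d_-\big)$. Since $|H-H_F|+|B|\le1+H$, Step~2 gives
\[
|L_H(\psi)|\le\sigma\sqrt{150\,\cB}+(1-H^2)|r| .
\]
Put $z=H^2/\varrho$. Then $R_H\ge\frac53+10z$ and $C_H=5+15z$. From \eqref{Lk} and the Cauchy--Schwarz inequality,
\begin{equation}\label{rbound}
\widehat R^2|r|^2\le M\big(Q_+(\psi)+2\cB\big),\qquad\widehat R:=\tfrac23+H^2+10z,\quad M:=5+15z+75\sigma^2 .
\end{equation}
Both $\widehat R$ and $M$ are bounded, and $\widehat R\ge\frac23$. It therefore suffices to bound $\widehat R^2-\Delta M$ below by a positive constant. This is immediate if $\Delta<0$.

Let $\Delta\ge0$. By Lemma~\ref{algebra}(i),
\[
\widehat R^2-\Delta(5+15z)\ge\big(\tfrac23+H^2\big)^2+\tfrac{20}9-20z\big(\tfrac23-H^2\big)\ge1+\tfrac{20}9-\tfrac{20}{27}=\tfrac{67}{27},
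\]
where we used that $\varrho\ge3$ when $H^2\le\frac23$. Next, $2H<1+K$ gives $4\sigma^2\le(1-K)^2$ and $9\varrho\Delta\le24K^2+27K-5$. Also
\[
\tfrac92K\varrho-(1-K)(24K^2+27K-5)=24K\big(K-\tfrac12\big)^2+\tfrac12(27K^2-31K+10)>0 .
\]
Hence $36\sigma^2\Delta\le\frac92K(1-K)\le\frac98$. We conclude that $\widehat R^2-\Delta M\ge\frac{67}{27}-\frac{75}{32}>0$.

\emph{Step 4.} The reference state has $d_+=1$, $d_-=0$, $H_F=H$ and $B=\sigma$. Each of the following is bounded by $C(|\psi|+\sqrt\cB)$: first $|d_-|$ and $|\sqrt a-1|$, hence $|d_+-1|$; then $|H_F-H|$, by Step~2; and finally $|B-\sigma|$, by the coefficient of $t$ in \eqref{psi}. Together with \eqref{well} and Steps 1 and 3, this proves the inequality.
\end{proof}

\section{The existence result}

\subsection{A substitute for convexity}

\begin{lemma}\label{cosh}
Let $\theta_1,\theta_2>0$ with $\theta_1+\theta_2=1$, and let $s_i,\bar s_i\in\R$ for $i=1,2$. Define $s,\bar s\ge0$ and the weights $\sigma_i$ by
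\[
\cosh s=\sum_i\theta_i\cosh s_i,\qquad\cosh\bar s=\sum_i\theta_i\cosh\bar s_i,\qquad\sigma_i=\frac{\theta_i{\rm e}^{|\bar s_i|}}M,\quad M=\sum_i\theta_i{\rm e}^{|\bar s_i|}.
\]
Then $\cosh(s-\bar s)\le\sum_i\sigma_i\cosh(s_i-\bar s_i)$.
\end{lemma}

\begin{proof}
By symmetry we may assume $x_i:={\rm e}^{\bar s_i}\ge1$, and by continuity $s>0$. The convexity of $x+1/x$ gives $M\le{\rm e}^{\bar s}$. Put
\[
y:=\cosh\bar s-\sinh\bar s\coth s\le{\rm e}^{-\bar s},\qquad z:=My\le1 .
\]
By the inequality of the arithmetic and geometric means,
\begin{equation}\label{amgm}
\sum_i\sigma_i\cosh(s_i-\bar s_i)-y\cosh s=\sum_i\frac{\theta_i}{2M}\big((1-z){\rm e}^{s_i}+(x_i^2-z){\rm e}^{-s_i}\big)\ge\frac{\sqrt{1-z}}M\sum_i\theta_i\sqrt{x_i^2-z}.
\end{equation}
Let $T_{ij}:=\sqrt{(x_i^2-z)(x_j^2-z)}$. For $z<1$,
\[
(1-z)(T_{ij}-x_ix_j+z)=-\frac{z(1-z)(x_i-x_j)^2}{T_{ij}+x_ix_j-z}\ge-\frac{z(x_i-x_j)^2}{2x_ix_j}.
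\]
Indeed, the middle denominator is at least $2(1-z)x_ix_j$ if $z\ge0$, and at most this number if $z\le0$. The inequality between the outer terms also holds for $z=1$. Multiplying by $\theta_i\theta_j$ and summing gives
\[
(1-z)\Big(\sum_i\theta_i\sqrt{x_i^2-z}\Big)^2\ge(1-z)M^2-zM\sum_i\frac{\theta_i}{x_i}+z^2=M^2(1-2y\cosh\bar s+y^2)=M^2\frac{\sinh^2\bar s}{\sinh^2s}.
\]
We insert this into \eqref{amgm} and use $y\cosh s+\sinh\bar s/\sinh s=\cosh(s-\bar s)$.
\end{proof}

We write $Q(\cdot,\cdot)$ and $D(\cdot,\cdot)$ for the symmetric bilinear forms of $Q$ and $D$.

\begin{lemma}\label{logconvex}
Let $Q$ be any form \eqref{QN} with $(N_j)$ log-convex. For each $\bar p\in\mathcal C$ there is a number $\tau\in[0,N_1N_3/(4N_2)]$, continuous in $\bar p$ and $(N_j)$, such that
\begin{equation}\label{key}
Q(p-\bar p)\ge\tau\Big(\sqrt{D(p)}\sqrt{D(\bar p)}-D(p,\bar p)\Big)\qquad\text{for all }p\in\mathcal C .
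\end{equation}
\end{lemma}

\begin{proof}
Let $\nu:=2(\sqrt{N_1N_3}+N_2)$ and $N:=2(N_1N_3-N_2^2)\in[0,\nu^2]$. By \eqref{QN2},
\[
16N_2Q\ge N\widetilde Q\quad\text{on }\mathbb P_2,\qquad\widetilde Q:=\nu^{-2}(N_3\alpha+2N_2\beta+N_1\gamma)^2-\alpha\gamma .
\]
For $p\in\mathcal C$ define $g>0$, $s_1\in\R$ and $s_2\ge0$ by
\[
g=\sqrt{\alpha\gamma},\qquad{\rm e}^{2s_1}=\frac{N_3\alpha}{N_1\gamma},\qquad\beta=g\cosh s_2 .
\]
Use bars for the same quantities at $\bar p$. Take $\theta_1=2\sqrt{N_1N_3}/\nu$ and $\theta_2=2N_2/\nu$ in Lemma~\ref{cosh}. Then $N_3\alpha+2N_2\beta+N_1\gamma=\nu g\cosh s$, and
\begin{align*}
\widetilde Q(p-\bar p)&=(g\sinh s-\bar g\sinh\bar s)^2+2g\bar g\big(\cosh(s_1-\bar s_1)-\cosh(s-\bar s)\big)\\
&\ge2\sigma_2\,g\bar g\big(\cosh(s_1-\bar s_1)-\cosh(s_2-\bar s_2)\big)=2\sigma_2\Big(\sqrt{D(p)}\sqrt{D(\bar p)}-D(p,\bar p)\Big).
\end{align*}
So \eqref{key} holds with $\tau=N\sigma_2/(8N_2)$, which does not depend on $p$.
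\end{proof}

\subsection{Existence up to the critical thickness}

\begin{theorem}\label{existence}
Let $y_0\in C^2(\overline\omega;\R^3)$ be an immersion, and let $h$ satisfy \eqref{geom} and $h\le h_*$. Then $\mathcal E$ is weakly lower semicontinuous, and $\mathcal J_3$ has a minimizer in $V^h$ for every load.
\end{theorem}

\begin{proof}
Let $m_k\in V^h$ have bounded energy, and let $u_k\rightharpoonup u=(m,n)$ in ${\rm W}^{1,2}$. We show that $m\in V^h$, $n=n_m$ and $\mathcal E(m)\le\liminf\mathcal E(m_k)$. This also gives existence. Indeed, $\mathcal E(y_0)=0$, and minimizing sequences have bounded energy and bounded ${\rm W}^{1,2}$ norm by \eqref{coercive} and Poincar\'e's inequality.

\emph{The limit is admissible.} This part follows \cite{An18,GGU}. By \eqref{coercive}, the $2\times2$ minors of $\nabla u_k$ are bounded in ${\rm L}^2$. They converge in distributions to the minors of $\nabla u$, and hence weakly in ${\rm L}^2$. Since $n_{m_k}\to n$ in ${\rm L}^2$, we have $|n|=1$ and $\langle n,\partial_im\rangle=0$. Furthermore,
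\[
p_k(t)={\rm a}_{y_0}^{-1}\big\langle n_{m_k},\partial_1(m_k+tn_{m_k})\times\partial_2(m_k+tn_{m_k})\big\rangle
\]
converges weakly in ${\rm L}^2(\omega;\mathbb P_2)$ to the same expression $p$ formed with $(m,n)$. By \eqref{coercive} and the convexity of $-\log$, we have $p(t_j)>0$ a.e.\ at every node.

The node $0$ gives ${\rm a}_m>0$ and $n=n_m$. The nodes $\pm1$ give $(1\mp\kappa_{1,m})(1\mp\kappa_{2,m})>0$. The linear inequality $\beta\ge0$ passes to the limit and gives $\kappa_{1,m}\kappa_{2,m}\le1$. Together these imply $|\kappa_{i,m}|<1$. The boundary conditions pass to the limit, so $m\in V^h$.

\emph{Lower semicontinuity.} The term $q$ is a convex function of $\nabla u$, and the logarithmic terms are convex in $p$. It remains to treat $\lambda'Q$. At each point either $Q$ is positive definite or, by Lemma~\ref{algebra} and $h\le h_*$, the sequence $(N_j)$ is log-convex. (Changing the sign of $H$ reverses this sequence.) Let $\tau=0$ in the first case, and take $\tau$ from Lemma~\ref{logconvex} with $\bar p=p(x)$ in the second. Then $\tau\ge0$ is bounded and measurable, and
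\[
Q(p_k)-Q(p)\ge2Q(p,p_k-p)-\tau D(p,p_k-p)+\tau\sqrt{D(p)}\Big(\sqrt{D(p_k)}-\sqrt{D(p)}\Big).
\]
Multiply by $\lambda'$ and integrate. The first two terms on the right tend to zero by weak convergence. For the third, a computation in a principal frame of $m_k$ gives
\[
{\rm a}_{y_0}\sqrt{D(p_k)}={\rm a}_{m_k}|\kappa_{1,m_k}-\kappa_{2,m_k}|=\sqrt2\,\big|\sym(\partial_1m_k\otimes\partial_2n_{m_k}-\partial_2m_k\otimes\partial_1n_{m_k})\big| .
\]
The matrix on the right consists of linear combinations of minors of $\nabla u_k$, so it converges weakly in ${\rm L}^2$ to its counterpart for $m$. The weight $\lambda'\tau\sqrt{D(p)}$ is nonnegative and lies in ${\rm L}^2$. Hence the integral of the third term has a nonnegative lower limit.
\end{proof}

\begin{remark}\rm
For a spherical shell of radius $R$ we have $h_*=2R\,z_*$, where $z_*=0.78529\ldots$ is the positive root of
\[
\cP(2z,z^2)=60+80z-4z^2-156z^3-84z^4-36z^5-9z^6 .
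\]
Condition \eqref{old} requires $h<2R/\sqrt3$. Also, $\cP(1+z,z)=70-36z-102z^2-81z^3$ is positive for $0\le z\le0.575$. So \eqref{geom} alone suffices if the smaller principal curvature is, in modulus, at most $0.575$ times the larger one wherever ${\rm K}_{y_0}>0$. The corresponding ratio for \eqref{old} is $0.161\ldots$
\end{remark}

\section{The nonexistence result}\label{sec-non}

In this section $h$ satisfies \eqref{geom} and $h>h_*$. Then $\cP(2|H|,K)<0$ at some interior point, which we take to be $x=0$. After a rigid motion and an affine change of parameters, we may assume that $y_0(0)=0$, that $\nabla y_0(0)=(e_1|e_2)$, and that the axes are principal directions at $0$. Put
\[
\sg_0=\sg(0),\qquad S^0=\diag(k_1,k_2)\big|_{x=0},\qquad F^0=(\id_2,-S^0).
\]
When the argument $\sg$ is omitted, it equals $\sg_0$. By \eqref{NP}, the form $Q$ is indefinite on the multiples of $1+t$, or of $1-t$ if $H<0$. By continuity there is $|k|<1$ such that
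\begin{equation}\label{bad}
\su\mapsto Q(\su\bar\sv)\ \text{ is indefinite on }\mathbb P_1,\qquad\bar\sv:=1-kt .
\end{equation}

\subsection{Two constructions of admissible deformations}

The first construction runs through a prescribed path of states slowly, on a logarithmic scale. For small $\varepsilon>0$ set
\[
U_\varepsilon:=\{|x|<\varepsilon\},\qquad s(x):=\varepsilon\log(\varepsilon/|x|).
\]

\begin{lemma}\label{implant}
Let $s\mapsto F_s\in\cS$ be smooth, equal to $F^0$ for $s\le2$, and constant for $s\ge5$. For small $\varepsilon$ there is $m_*\in V^h$, as smooth as $y_0$ and equal to $y_0$ where $s(x)\le1$, with the following property. Let $F_*(x)$ be its state, computed with the shortest rotation taking $n_*:=n_{m_*}$ to $e_3$. Then $F_*(0)=F_5$ and
\[
\sup_{x\in U_\varepsilon}\big(|n_*(x)-e_3|+|F_*(x)-F_{s(x)}|\big)\to0\qquad\text{as }\varepsilon\to0 .
\]
\end{lemma}

\begin{proof}
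Near $0$ write $y_0=(\psi_0,f_0\circ\psi_0)$, where $\nabla\psi_0(0)=\id_2$, $\nabla f_0(0)=0$ and $\nabla^2f_0(0)=S^0$. With $F_s=(E_s,-S_sE_s)$, define
\[
\psi_*(x)=\psi_0(x)+(E_{s(x)}-\id_2)x,\qquad f_*(z)=f_0(z)+\tfrac12\big\langle z,(S_{s(z)}-S^0)z\big\rangle,\qquad m_*=(\psi_*,f_*\circ\psi_*).
\]
Since $|x||\nabla s|+|x|^2|\nabla^2s|\le C\varepsilon$, we have
\[
\nabla\psi_*(x)=E_{s(x)}+o(1),\qquad\nabla f_*(z)=o(1),\qquad\nabla^2f_*(z)=S_{s(z)}+o(1)
\]
uniformly for $|x|,|z|\le C\varepsilon$. Also $|\psi_*(x)|$ is comparable to $|x|$, so $s(\psi_*(x))=s(x)+O(\varepsilon)$. The assertions follow, because the path is compact in $\cS$.
\end{proof}

The second construction is the usual lamination. We carry it out on a graph, so that the constraint $n=n_m$ is preserved.

\begin{lemma}\label{laminate}
Let $m\in V^h$ be of class $C^2$ near $\bar x\in\omega$. Suppose that its state at $\bar x$ is $(1-\theta)A+\theta B$, where $A,B\in\cS$, $\operatorname{rank}(B-A)=1$ and $0<\theta<1$. Let $\delta>0$. For every sufficiently small disc $U$ centred at $\bar x$ there are $m_k\in V^h$, equal to $m$ outside $U$, such that $u_k\to u$ uniformly and weakly in ${\rm W}^{1,2}$, and whose states $F_k$ satisfy
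\[
\limsup_{k\to\infty}\frac1{|U|}\int_UW(\sg,F_k)\dx\le(1-\theta)W(\sg(\bar x),A)+\theta W(\sg(\bar x),B)+\delta .
\]
\end{lemma}

\begin{proof}
Let $(E_0,S_0)$, $(E_1,S_1)$ and $(E,S)$ correspond to $A$, $B$ and their weighted mean. After a rigid motion, $m=(\psi,f\circ\psi)$ near $\bar x$, where $\psi(\bar x)=0$, $\nabla f(0)=0$ and $\nabla^2f(0)=S$. The local inverse $\chi=\psi^{-1}$ satisfies $\nabla\chi(0)=E^{-1}$.

Let $\nu$ be a unit normal to the line $E_0\ker(B-A)$. Both $E_1^{-1}-E_0^{-1}$ and $S_1-S_0$ vanish on this line, so
\[
E_1^{-1}-E_0^{-1}=\zeta\otimes\nu,\qquad S_1-S_0=\varkappa\,\nu\otimes\nu
\]
for some $\zeta\in\R^2$ and $\varkappa\in\R$. The entries of $(\det E)(1,E^{-1},S)$ are minors of the state, up to sign, and so they are affine along the segment $[A,B]$. Hence
\[
(E^{-1},S)=(1-\theta')(E_0^{-1},S_0)+\theta'(E_1^{-1},S_1),\qquad\theta'=\theta\frac{\det E_1}{\det E},\quad1-\theta'=(1-\theta)\frac{\det E_0}{\det E}.
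\]
Choose a smooth periodic function $g$ with $-\theta'\le g''\le1-\theta'$, such that $g''$ takes one of the two extreme values except on a small fraction of the period. Choose $\eta\in C_c^\infty(\psi(U);[0,1])$ equal to $1$ except on a small fraction of $\psi(U)$. Put
\[
\chi_k(z)=\chi(z)+k^{-1}\eta(z)g'(k\langle\nu,z\rangle)\,\zeta,\qquad f_k(z)=f(z)+k^{-2}\varkappa\,\eta(z)g(k\langle\nu,z\rangle).
\]
For small $U$ and large $k$, the gradient $\nabla f_k$ is small, and $(\nabla\chi_k,\nabla^2f_k)$ is close to the segment from $(E_0^{-1},S_0)$ to $(E_1^{-1},S_1)$. Along this segment the first component has positive determinant and the second has norm less than $1$. Since $\chi_k=\chi$ near the boundary, the degree shows that $\chi_k$ is a diffeomorphism onto $U$.

Thus $m_k=(\chi_k^{-1},f_k\circ\chi_k^{-1})$ is admissible, and it converges as stated. To estimate the energy, change variables by $x=\chi_k(z)$. The Jacobian turns the volume fractions $1-\theta'$ and $\theta'$ into $1-\theta$ and $\theta$.
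\end{proof}

\begin{proposition}\label{notlsc}
If $h$ satisfies \eqref{geom} and $h>h_*$, then $\mathcal E$ is not weakly lower semicontinuous.
\end{proposition}

\begin{proof}
By \eqref{bad} there is $\su\in\mathbb P_1$ with $Q(\su\bar\sv)<0$ and $|\su|<1$ on $[-1,1]$. Define $F^\pm\in\cS$ by $E+tG=T\diag(1\pm\su,\bar\sv)$, and let $F\in\cS$ be their mean. Then $F^+-F^-$ has rank one, and for large $T$,
\[
\tfrac12\big(W(F^+)+W(F^-)\big)-W(F)=\lambda'T^4Q(\su\bar\sv)+O(T^2)<0 .
\]
Apply Lemma~\ref{implant} to a path that ends at $F$, and then Lemma~\ref{laminate} at $\bar x=0$.
\end{proof}

\subsection{Supporting polyaffine functions}

The letter $\pi$ will denote a linear combination of the $2\times2$ minors on $\R^{4\times2}$. A \emph{polyaffine} function is the sum of such a $\pi$ and an affine function. The polyaffine functions that agree with $W(\sg,\cdot)$ to first order at $A\in\cS$ are
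\[
\ell_{\sg,A,\pi}(F):=W(\sg,A)+{\rm D}_FW(\sg,A)(F-A)+\pi(F-A).
\]
Let $\sg$ be near $\sg_0$ and let $\ell$ range over a bounded set of polyaffine functions. By \eqref{coercive},
\begin{equation}\label{far}
W(\sg,F)-\ell(F)\ge c\big(1+|F|^2+(\det E)^2\big)\quad\text{for $F\in\cS$ outside a fixed compact subset of }\cS .
\end{equation}
We call $(\sg,A,\pi)$ \emph{stable} if, for some $c>0$,
\[
W(\sg,F)-\ell_{\sg,A,\pi}(F)\ge c|F-A|^2\qquad\text{for all }F\in\cS .
\]
This condition is convex in $\pi$. It is also open in $(\sg,A,\pi)$, with a locally uniform constant. To see this, use the positivity of the Hessian on $\cS$ near $A$, the bound \eqref{far} outside a compact set, and continuity in between.

Proposition~\ref{ground} shows that $(F^0,\pi_0)$ is stable for $\pi_0(E,G):=-\delta\det E$ with $\delta>0$ small. Indeed, if $F=RF^0+F'$ with $R\in{\rm SO}(2)$, then $\det(E-\id_2)\ge\frac14|R-\id_2|^2-C|F'|^2$.

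The next lemma gives a support that touches $W$ at two states.

\begin{lemma}\label{twowell}
There are $A_0,B_0\in\cS$, a form $\pi_*$ and $c>0$ such that
\[
W-\ell_{A_0,\pi_*}\ge c\dist^2(\cdot,\{A_0,B_0\})\quad\text{on }\cS,\qquad W(B_0)=\ell_{A_0,\pi_*}(B_0).
\]
Moreover $B_0-A_0=d_0\otimes e_1$, and the $G$-component of $d_0\in\R^4$ is not zero.
\end{lemma}

\begin{proof}
\emph{Step 1: a problem in two variables.} On the quadrant $\{\su\in\mathbb P_1\mid\su(\pm1)>0\}$ consider
\[
f(\su):=V(\su\bar\sv)=P(\su)-\sum_jc_j\log\su(t_j)+{\rm const},\qquad P(\su):=\lambda'Q(\su\bar\sv).
\]
The form $P$ is indefinite by \eqref{bad}. By Lemma~\ref{algebra}(iii) it is positive on the closed quadrant minus the origin. So there are coordinates $z_1,z_2$, positive multiples of $\su(1),\su(-1)$, in which $P=z_1^2+z_2^2+2\rho z_1z_2$ with $\rho>1$. On the closed quadrant,
\[
P-2z_1-2z_2+1=(z_1+z_2-1)^2+2(\rho-1)z_1z_2
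\]
is nonnegative and vanishes only at $(1,0)$ and $(0,1)$. Fix small convex neighbourhoods of these points. For small $|\sigma|$ and small $\delta>0$, all minimizers of
\[
\Psi:=P-\delta\sum_jc_j\log\su(t_j)-2z_1-2(1+\sigma)z_2
\]
lie in these neighbourhoods. As $\delta\to0$, the infima over the two neighbourhoods tend to $-1$ and $-(1+\sigma)^2$. By the intermediate value theorem, for each small $\delta$ they coincide for some small $\sigma$.

Near $(1,0)$, the equation $\partial_2\Psi=0$ forces $z_2\le C\delta$. On this convex part of the neighbourhood, $\nabla^2\Psi\ge\nabla^2P+c\delta^{-1}e_2\otimes e_2$ is positive definite. The same holds near $(0,1)$. Thus $\Psi$ has exactly two minimizers, and both are nondegenerate. One is an increasing function of $t$ and the other is decreasing. Since $\delta f(\su/\sqrt\delta)-\Psi(\su)$ is affine, $f$ minus a suitable affine function has the same properties.

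\emph{Step 2: an anisotropic scaling.} Write
\[
E+tG=\begin{pmatrix}\su&\sy\\ \sz&\sv\end{pmatrix},\qquad\su,\sv,\sy,\sz\in\mathbb P_1 .
\]
Right multiplication by $\diag(T^{-1},T)$ preserves $\cS$ and the $2\times2$ minors. So it is enough to prove the lemma, for one large $T$, for
\[
W_T=T^{-2}\big(q_1(\su)+q_1(\sz)\big)+T^2\big(q_2(\sy)+q_2(\sv)\big)+V(\su\sv-\sy\sz),
\]
where $q_1,q_2$ are the positive definite forms given by \eqref{W}. Below, $c$ and $C$ are independent of $T$.

The two contact points of Step~1 are distinct and nondegenerate. By the implicit function theorem they persist, with equal minimal values, when $T^{-2}q_1$ is added and the affine function is adjusted. We obtain an affine function $l_T$ and points $\su_1,\su_2$, all convergent as $T\to\infty$, such that
\begin{equation}\label{bitangent}
f+T^{-2}q_1-l_T\ge c\dist^2(\cdot,\{\su_1,\su_2\}),\qquad\text{with equality at }\su_1,\su_2 .
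\end{equation}
The $\su_i$ are positive and have slopes of opposite signs, so they form a basis of $\mathbb P_1$. Define a bilinear form $\Gamma$, bounded as $T\to\infty$, by $\Gamma(\su_i,\sv)={\rm D}V(\su_i\bar\sv)(\su_i\sv)$. The function
\[
\ell:=l_T(\su)+T^2\big(q_2(\sv)-q_2(\sv-\bar\sv)\big)+\Gamma(\su,\sv-\bar\sv)-\Gamma(\sy,\sz)
\]
is polyaffine. It agrees with $W_T$ to first order at $A_0:=\diag(\su_1,\bar\sv)$ and at $B_0:=\diag(\su_2,\bar\sv)$. Their difference has the required form, since the slopes of $\su_1$ and $\su_2$ differ.

\emph{Step 3: the lower bound.} We have $\Gamma(\su_i,\bar\sv)={\rm D}f(\su_i)\su_i={\rm D}l_T\,\su_i-2T^{-2}q_1(\su_i)$. Hence $l_T-\Gamma(\cdot,\bar\sv)=l_T(0)+T^{-2}l^0$ with a bounded linear form $l^0$, and
\begin{equation}\label{three}
\begin{split}
W_T-\ell={}&T^{-2}\big\{q_1(\su)+q_1(\sz)-l^0(\su)\big\}+T^2\big\{q_2(\sy)+q_2(\sv-\bar\sv)\big\}\\
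&+\big\{V(p_F)-\Gamma(\su,\sv)+\Gamma(\sy,\sz)-l_T(0)\big\}.
\end{split}
\end{equation}
By \eqref{far}, for fixed $T$ we need only consider states with $W_T-\ell\le1$. The first brace is bounded below. The third depends only on the minors and is at least $V(p_F)-C(1+|p_F|)$. Consequently $|\sy|+|\sv-\bar\sv|\le C/T$, and $c\le p_F(t_j)\le C$ at all nodes.

Put $\sigma=\sz(0)/\sv(0)$, $\su'=\su-\sigma\sy$ and $\sz'=\sz-\sigma\sv$. This shear gives a state in $\cS$ with the same minors and with $\sz'(0)=0$. Its first column is bounded, because $\su'(0)=p_F(0)/\sv(0)$ and $|S|_{\rm op}<1$. The symmetry of $E^TG$ then gives $|\sz'|\le C|\sy|$. Thus $p_F=\su'\sv+O(|\sy|^2)$, and $\su'$ lies in a fixed compact subset of the open quadrant.

Let $\delta'=\dist(\su',\{\su_1,\su_2\})$. The $\sv$-derivative of $V(\su\sv)-\Gamma(\su,\sv)$ vanishes at $(\su_i,\bar\sv)$. So the third brace in \eqref{three} is at least
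\[
f(\su')-\Gamma(\su',\bar\sv)-l_T(0)-C\big(\delta'|\sv-\bar\sv|+|\sv-\bar\sv|^2+|\sy|^2\big).
\]
The first brace is at least $q_1(\su')-l^0(\su')+c\sigma^2-C|\sigma||\sy|$. By \eqref{bitangent} and Young's inequality,
\[
W_T-\ell\ge c\,\delta'^2+cT^{-2}\sigma^2+(cT^2-C)\big(|\sy|^2+|\sv-\bar\sv|^2\big).
\]
For a fixed large $T$, the right-hand side controls $\dist^2(F,\{A_0,B_0\})$.
\end{proof}

We now let the state and the reference geometry vary.

\begin{lemma}\label{family}
On a neighbourhood $\mathcal N$ of $(\sg_0,A_0)$ in the set of pairs $(\sg,F)$ with $F\in\cS$, there are Lipschitz functions $A,B\in\cS$, $\theta\in[0,1)$ and $\widehat\pi$ with the following properties.
\begin{itemize}
\item[(i)] $F=(1-\theta)A+\theta B$. The matrix $B-A$ has rank one, and the $G$-component of its first column is bounded away from zero.
\item[(ii)] For $\ell=\ell_{\sg,A,\widehat\pi}$ and a fixed $c>0$,
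\[
W(\sg,\cdot)-\ell\ge c\dist^2(\cdot,\{A,B\})\ \text{ on }\cS,\qquad\ell(F)=(1-\theta)W(\sg,A)+\theta W(\sg,B).
\]
\item[(iii)] $\theta>0$ at $(\sg_0,A_0+\sigma(B_0-A_0))$ for small $\sigma>0$.
\item[(iv)] If $(\sg,F,\pi)$ is stable for some $\pi$, then $A=F$, and $(\sg,F,\widehat\pi)$ is stable.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the five-dimensional manifold of rank-one matrices near $B_0-A_0$. It is cut out by three minors with independent differentials, namely those containing a fixed nonzero row. The manifolds $A_0+\mathcal R$ and $\cS$ are transversal at $B_0$. Indeed, the defining function $(E^TG)_{12}-(E^TG)_{21}$ of $\cS$, evaluated at $A_0+d\otimes e_1$, is a nonzero linear function of $d$.

Let $(\sg,A)$ be near $(\sg_0,A_0)$. On $\cS\cap(A+\mathcal R)$ the function $W(\sg,\cdot)-\ell_{\sg,A,\pi}$ does not depend on $\pi$. By Lemma~\ref{twowell} and the implicit function theorem, it has a nondegenerate local minimum at a point $B(\sg,A)$ near $B_0$. Both this point and the minimal value $g(\sg,A)$ are smooth functions.

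At $B(\sg,A)$, the differential of $W-\ell_{\sg,A,\pi_*}$ is a sum of a conormal to $\cS$ and a conormal to $A+\mathcal R$. We remove the second summand by adding to $\pi_*$ a unique combination of the three minors. This gives a smooth $\pi(\sg,A)$ with $\pi(\sg_0,A_0)=\pi_*$, for which both $A$ and $B(\sg,A)$ are critical points of $W-\ell_{\sg,A,\pi}$ on $\cS$. By continuity of the Hessians and \eqref{far}, for $F'\in\cS$,
\begin{equation}\label{local}
(W-\ell_{\sg,A,\pi})(F')\ge
\begin{cases}
c|F'-A|^2&\text{near }A_0,\\
g(\sg,A)+c|F'-B(\sg,A)|^2&\text{near }B_0,\\
c(1+|F'|^2)&\text{elsewhere.}
\end{cases}
\end{equation}

The points $A_\sigma=A_0+\sigma(B_0-A_0)$ lie in $\cS$ for small $|\sigma|$. Let $\varphi(\sigma)=(W-\ell_{A_0,\pi_*})(A_\sigma)$, so that $\varphi(0)=\varphi'(0)=0$ and $\varphi''(0)>0$. Using $B_0$ as a competitor gives
\[
g(\sg_0,A_\sigma)\le-\varphi(\sigma)-(1-\sigma)\varphi'(\sigma),
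\]
with equality at $\sigma=0$. Hence the derivative of $g$ in the direction $B_0-A_0$ is negative.

It follows that $(A,\theta)\mapsto\big(A+\theta(B(\sg,A)-A),\,g(\sg,A)\big)$ is a local diffeomorphism of $\cS\times\R$ near $(A_0,0)$. So there are smooth functions $\widetilde A,\widetilde\theta$ of $(\sg,F)$ with
\[
F=\widetilde A+\widetilde\theta\big(B(\sg,\widetilde A)-\widetilde A\big),\qquad g(\sg,\widetilde A)=0,
\]
and $g(\sg,F)$ has the sign of $-\widetilde\theta$. Set $(A,\theta)=(\widetilde A,\widetilde\theta)$ where $\widetilde\theta\ge0$, and $(A,\theta)=(F,0)$ elsewhere. Set $B=B(\sg,A)$ and $\widehat\pi=\pi(\sg,A)$. These functions are Lipschitz, and $g(\sg,A)\ge0$ with equality where $\theta>0$. Now (i) and (iii) hold by construction, and (ii) follows from \eqref{local}. In case (iv) we have $g(\sg,F)>0$, so \eqref{local} applies again.
\end{proof}

Finally we join these supports to the reference state.

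\begin{lemma}\label{path}
For $0<\sigma_1<1$ there is a piecewise smooth path of stable pairs from $(F^0,\pi_0)$ to a pair of the form $(\sigma_1A_0,\pi)$.
\end{lemma}

\begin{proof}
For $A\in\cS$ let $\cB_A(F):=\sum_jc_j\phi\big(p_F(t_j)/p_A(t_j)\big)\ge0$. Consider the functions of $F$
\begin{gather}
\sigma^4(W-\ell_{A,\pi})(F)+(\sigma^2-\sigma^4)q(F-A)+(1-\sigma^4)\cB_A(F),\label{scale1}\\
\sigma^2q(F-A)+\sigma^4\lambda'Q(p_F-p_A)+\cB_A(F).\label{scale2}
\end{gather}
By \eqref{split}, each differs from $W(\sigma F)$ by a polyaffine function, and each vanishes to first order at $A$. Hence each equals $(W-\ell_{\sigma A,\pi'})(\sigma F)$ for some $\pi'$ that depends smoothly on the parameters.

If $W\ge\ell_{A,\pi}$ on $\cS$, then \eqref{scale1} gives stable pairs over $\sigma A$ for all $0<\sigma<1$. We apply this to $(F^0,\pi_0)$ and to $(A_0,\pi_*)$.

Next let $A$ run along a smooth path in $\cS$ from $F^0$ to $A_0$. Since $Q\ge c|p|^2$ on $\mathcal C$, there is $M$ such that $Q(p_F-p_A)\ge0$ whenever $|p_F|\ge M$. For $|p_F|\le M$ we have $\cB_A(F)\ge c|p_F-p_A|^2$. So for one small $\sigma_0<\sigma_1$, \eqref{scale2} gives stable pairs over $\sigma_0A$ along the whole path.

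We now go from $F^0$ to $\sigma_0F^0$, then to $\sigma_0A_0$, and then to $\sigma_1A_0$. At the junctions we interpolate $\pi$ linearly.
\end{proof}

\subsection{A dead load without minimizer}

We need a nonlinear Korn inequality. For $v=(v_m,v_n)\in{\rm W}^{1,2}(\omega;\R^6)$ put
\[
\Phi(v):=\min_{R\in{\rm SO}(3)}\big(|\nabla(u_0+v)-R\nabla u_0|^2+|n_{y_0}+v_n-Rn_{y_0}|^2\big)\le|\nabla v|^2+|v_n|^2,
\]
where $R$ acts on both components. Then
\begin{equation}\label{korn}
\int_\omega|\nabla v|^2\dx\le C\int_\omega\Phi(v)\dx\qquad\text{if }v=0\text{ on }\gamma_{y_0}.
\end{equation}
This is a standard consequence of \cite[Theorem 3.1]{FJM}. That theorem states that on a bounded Lipschitz domain, each $\varphi\in{\rm W}^{1,2}$ satisfies $\|\nabla\varphi-R\|_{{\rm L}^2}\le C\|\dist(\nabla\varphi,{\rm SO}(3))\|_{{\rm L}^2}$ for some constant rotation $R$. Take $\varphi=\Theta+v_m+x_3v_n$, and apply it to $\varphi\circ\Theta^{-1}$ on finitely many overlapping pieces on which $\Theta$ is injective. This gives $\|\nabla\varphi-R\nabla\Theta\|_{{\rm L}^2}^2\le C\int\Phi(v)$ with a single $R$. We have $\varphi=\Theta$ on $\gamma_{y_0}\times(-1,1)$, and the image of this set is not contained in a line. The Poincar\'e and trace inequalities therefore give $|R-\id_3|^2\le C\int\Phi(v)$, and \eqref{korn} follows.

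\begin{theorem}\label{nonexistence}
Let $y_0\in C^2(\overline\omega;\R^3)\cap C^3(\omega;\R^3)$ be an immersion, and let $h$ satisfy \eqref{geom} and $h>h_*$. For all $\lambda,\mu>0$ and every $\gamma_{y_0}$ there are $f_1,f_2\in{\rm L}^\infty(\omega;\R^3)$, supported in an arbitrarily small disc, such that $\mathcal J_3$ has no minimizer in $V^h$ for the load
\begin{equation}\label{load}
\mathcal L(m,n_m)=\int_\omega\big(\langle f_1,m-y_0\rangle+\langle f_2,n_m-n_{y_0}\rangle\big)\dx .
\end{equation}
This is the potential of the body force $f_1/h+12x_3f_2/h^3$ on $\omega\times(-\frac h2,\frac h2)$.
\end{theorem}

\begin{proof}
\emph{Step 1: a field of supports.} Fix $\sigma_1<1$ close to $1$. Choose a path $(F_s,\pi_s)$, $s\ge0$, with $F_s$ smooth and $\pi_s$ Lipschitz, as follows.
\begin{itemize}
\item On $[0,1]$ it is $(F^0,s\pi^0)$, and on $[1,2]$ it is $(F^0,\pi^0)$. Here $\pi^0$ denotes the form $-\delta\det E$ fixed before Lemma~\ref{twowell}.
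\item On $[2,3]$ it consists of stable pairs and ends at $\big(\sigma_1A_0,\widehat\pi(\sg_0,\sigma_1A_0)\big)$. This is possible by Lemma~\ref{path}, Lemma~\ref{family}(iv) and convexity in $\pi$. On $[3,4]$ it is constant.
\item For $s\ge4$ we have $(\sg_0,F_s)\in\mathcal N$ and $\pi_s=\widehat\pi(\sg_0,F_s)$. For $s\ge5$ the path is constant, with $\theta(\sg_0,F_5)>0$.
\end{itemize}
Take $m_*$ and $F_*$ from Lemma~\ref{implant}, and put $u_*=(m_*,n_*)$. Let $\eta(x)$ equal $0$, $s(x)-3$ and $1$ for $s(x)\le3$, $3\le s(x)\le4$ and $s(x)\ge4$, respectively.

Where $s(x)\ge3$, let $A,B,\theta,\widehat\pi$ be the functions of Lemma~\ref{family} evaluated at $(\sg(x),F_*(x))$. In the rest of $U_\varepsilon$ let $A=B=F_*$ and $\theta=0$. Define
\[
\pi_x:=(1-\eta)\pi_{s(x)}+\eta\widehat\pi,\qquad\ell_x:=\ell_{\sg(x),A(x),\pi_x}\ \text{ in }U_\varepsilon,\qquad\ell_x:=0\ \text{ outside }U_\varepsilon .
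\]
Since $y_0\in C^3$, and by the first assertion of Proposition~\ref{ground}, the coefficients of $\ell_x$ are Lipschitz on $\omega$. They are bounded independently of $\varepsilon$.

From now on $\varepsilon$ is small, and $c,C$ do not depend on it. By openness, $(\sg(x),F_*(x),\pi_x)$ is uniformly stable for $1\le s(x)\le4$. In particular $A=F_*$ there. For all $F\in\cS$ we obtain
\begin{equation}\label{support}
W(\sg(x),F)-\ell_x(F)\ge c
\begin{cases}
\dist^2\big(F,{\rm SO}(2)F^0(x)\big),&s(x)\le1,\\
|F-F_*(x)|^2,&1\le s(x)\le4,\\
\dist^2\big(F,\{A(x),B(x)\}\big),&s(x)\ge4 .
\end{cases}
\end{equation}
The first line is a convex combination of Proposition~\ref{ground} and the stability of $(\sg(x),F_*(x),\pi^0)$. Put
\[
\overline{\mathcal E}:=\int_{U_\varepsilon}\ell_x(F_*)\dx=\int_{U_\varepsilon}\big((1-\theta)W(\sg,A)+\theta W(\sg,B)\big)\dx .
\]
Near $x=0$ we have $0<\theta<1$. So \eqref{support} gives
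\begin{equation}\label{gap}
\mathcal E(m_*)>\overline{\mathcal E}.
\end{equation}

\emph{Step 2: pointwise estimates for a competitor.} Let $m\in V^h$ have finite energy, and put $w=(w_m,w_n):=u-u_*$. For $x\in U_\varepsilon$, let $\mathsf P(x):\R^6\to\R^4$ apply the rotation of Lemma~\ref{implant} to both components and delete their third coordinates. Then $F_*=\mathsf P\nabla u_*$.

In $U_\varepsilon$, let $F$ be the state of $m$ obtained by a shortest rotation from $n_m$ to $n_*$, followed by $\mathsf P$. Outside $U_\varepsilon$ take any state of $m$. Put $\cD:=W(\sg,F)-\ell_x(F)\ge0$.

In $U_\varepsilon$ we have $\mathsf P\nabla u=(ME,MG)$, where $M$ is symmetric with eigenvalues $1$ and $\langle n_m,n_*\rangle=1-\frac12|w_n|^2$. We also have $|\nabla u-\mathsf P^TF|\le|w_n||F|$. By \eqref{far}, $|F|^2+(\det E)^2\le C(1+\cD)$. Since $|w_n|\le2$, it follows that
\begin{equation}\label{rotate}
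\begin{gathered}
|\ell_x(F)-\ell_x(\mathsf P\nabla u)|\le C|w_n|^2(|F|+\det E)\le\tfrac12\cD+C|w_n|^2,\\
|\nabla u-\mathsf P^TF|^2\le C(\cD+|w_n|^2).
\end{gathered}
\end{equation}
As $\ell_x$ is polyaffine,
\begin{equation}\label{expand}
\ell_x(\mathsf P\nabla u)=\ell_x(F_*)+\langle\Sigma,\nabla w\rangle+\Pi(\partial_1w,\partial_2w),\qquad\Pi(\partial_1w,\partial_2w):=\pi_x(\mathsf P\nabla w).
\end{equation}
Here $\Sigma$ is a matrix field and $\Pi$ is a field of antisymmetric bilinear forms on $\R^6$. Extended by zero outside $U_\varepsilon$, both are Lipschitz. Neither depends on $m$.

\emph{Step 3: removing the direction of lamination.} Where $s(x)\ge3$, let $d=(d_m,d_n):=\mathsf P^T(B-A)e_1$. By Lemma~\ref{family}(i), $|d_n|\ge c$. Set
\[
\zeta:=\eta\,\frac{\langle d_n,w_n\rangle}{|d_n|^2}\,d,\qquad v:=w-\zeta,
\]
with $\zeta=0$ where $\eta=0$. Then $|\zeta|\le C|w_n|$. Up to an error bounded by $C_\varepsilon|w_n|$, the gradient $\nabla v$ is the image of $\nabla w$ under a bounded linear map. Where $s(x)\ge4$, this map annihilates the matrices whose columns are parallel to $d$. These include $\mathsf P^T(A-F_*)$ and $\mathsf P^T(B-F_*)$. By \eqref{support} and \eqref{rotate},
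\[
\Phi(v)\le|\nabla v|^2+|v_n|^2\le C\cD+C_\varepsilon|w_n|^2\qquad\text{where }s(x)\ge1 .
\]
Where $s(x)\le1$ we have $v=u-u_0$, and \eqref{support} gives $\Phi(v)\le C\cD$. Write $\|w_n\|$ for the norm in ${\rm L}^2(U_\varepsilon)$ and $\|\nabla v\|$ for the norm in ${\rm L}^2(\omega)$. Then \eqref{korn} yields
\begin{equation}\label{control}
\|\nabla v\|^2\le C\int_\omega\cD\dx+C_\varepsilon\|w_n\|^2 .
\end{equation}

\emph{Step 4: the Jacobian term.} For $z,z'\in{\rm W}^{1,2}(\omega;\R^6)$, integration by parts gives
\[
I(z,z'):=\int_\omega\big(\Pi(\partial_1z,\partial_2z')-\Pi(\partial_2z,\partial_1z')\big)\dx=\int_\omega\big((\partial_2\Pi)(z,\partial_1z')-(\partial_1\Pi)(z,\partial_2z')\big)\dx .
\]
The form $I$ is symmetric, and the last term of \eqref{expand} has integral $\frac12I(w,w)$. The second expression gives $|I(\zeta,v)|\le C_\varepsilon\|w_n\|\|\nabla v\|$. Since $\zeta$ is a multiple of $d$ and $(\partial_i\Pi)(d,d)=0$, it also gives $|I(\zeta,\zeta)|\le C_\varepsilon\|w_n\|^2$.

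To estimate $I(v,v)$, let $\Pi^{\rm rad}$ be defined like $\Pi$, with $\pi_{s(x)}$ and $\mathsf P(0)$ in place of $\pi_x$ and $\mathsf P(x)$. By Lemma~\ref{implant}, $\sup|\Pi-\Pi^{\rm rad}|\to0$ as $\varepsilon\to0$. In polar coordinates $(\rho,\varphi)$, the field $\Pi^{\rm rad}$ depends only on $\rho$, and $|\partial_\rho\Pi^{\rm rad}|\le C\varepsilon/\rho$. Let $\bar v(\rho)$ be the mean of $v$ on the circle of radius $\rho$. By Wirtinger's inequality, the contribution of $\Pi^{\rm rad}$ to $I(v,v)$ has modulus
\[
\Big|\iint(\partial_\rho\Pi^{\rm rad})(v-\bar v,\partial_\varphi v)\,{\rm d}\varphi\,{\rm d}\rho\Big|\le C\varepsilon\iint_{\rho<\varepsilon}\frac{|\partial_\varphi v|^2}\rho\,{\rm d}\varphi\,{\rm d}\rho\le C\varepsilon\|\nabla v\|^2 .
\]
Thus $|I(v,v)|\le o(1)\|\nabla v\|^2$ as $\varepsilon\to0$, uniformly in $v$.

\emph{Step 5: the load.} We have $\mathcal E(m)=\int_\omega(\cD+\ell_x(F))\dx$. Combine \eqref{rotate}--\eqref{control} with Step~4 and Young's inequality. For a fixed small $\varepsilon$, there is a constant $\Upsilon$, independent of $m$, such that
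\[
\mathcal E(m)\ge\overline{\mathcal E}+\int_\omega\langle\Sigma,\nabla w\rangle\dx+c\|\nabla v\|^2-(\Upsilon-1)\|w_n\|^2 .
\]
Since $n_m$ and $n_*$ are unit vectors, $|w_n|^2=-2\langle n_*,w_n\rangle$. Define
\[
\mathcal L(m,n_m):=-\int_\omega\langle\operatorname{Div}\Sigma,u-u_*\rangle\dx+2\Upsilon\int_{U_\varepsilon}\langle n_*,n_m-n_*\rangle\dx .
\]
Up to an additive constant, this load has the form \eqref{load}. It satisfies
\begin{equation}\label{final}
\mathcal J_3(m)\ge\overline{\mathcal E}+c\|\nabla v\|^2+\|w_n\|^2 .
\end{equation}

By Vitali's theorem, all but an arbitrarily small part of the open set $\{\theta>0\}$ can be covered by finitely many disjoint discs on which Lemma~\ref{laminate} applies to $m_*$. Laminating in each disc, and using $\mathcal L(u_*)=0$, gives $\inf\mathcal J_3\le\overline{\mathcal E}$.

By \eqref{final}, a minimizer would satisfy $w_n=0$ in $U_\varepsilon$ and $\nabla v=0$ in $\omega$. Then $\zeta=0$, and $v=0$ by the boundary condition. So the minimizer would be $m_*$. But $\mathcal J_3(m_*)=\mathcal E(m_*)>\overline{\mathcal E}$ by \eqref{gap}.
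\end{proof}

\section{The truncated model and the case of flat plates}

Let $\widetilde{\mathcal E}$ be obtained from $\mathcal E$ by deleting the terms of order $h^5$ from $W^T_{\rm vol}$. The remaining quadratic form is not convex for any thickness \cite[Remark 3.15]{GGU}. Nevertheless, Lemma~\ref{logconvex} applies to it.

\begin{theorem}\label{truncated}
Let $y_0\in C^2(\overline\omega;\R^3)$ be an immersion and let $h$ satisfy \eqref{geom}. Then $\widetilde{\mathcal E}$ is weakly lower semicontinuous if and only if
\begin{equation}\label{h3}
8|{\rm H}_{y_0}|+h\,{\rm K}_{y_0}\le0\qquad\text{on }\overline\omega .
\end{equation}
In that case $\widetilde{\mathcal E}-\mathcal L$ has a minimizer in $V^h$ for every load. In particular, this holds for flat plates of any thickness, and for minimal surfaces of any thickness allowed by \eqref{geom}.
\end{theorem}

\begin{proof}
Take $h=2$. In the volumetric term, $\Lambda$ is now defined with the Taylor polynomial of degree $2$. With $b_2=4H^2-K\ge3H^2$ we find
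\[
3N_2=1+b_2,\qquad3N_{2\pm1}=3+b_2\pm4H,\qquad3N_{2\pm2}=9+b_2\pm8H .
\]
These numbers are positive, so \eqref{coercive} remains true. Furthermore,
\[
9(N_1N_3-N_2^2)=8-4K>0,\qquad9(N_2N_{2\pm2}-N_{2\pm1}^2)=-4(K\pm4H).
\]
Thus $(N_j)$ is log-convex exactly when $4|H|+K\le0$, which is \eqref{h3} for $h=2$. In that case the proof of Theorem~\ref{existence} applies unchanged. Otherwise, at some interior point the volumetric form is indefinite on $\{\alpha=0\}$ or on $\{\gamma=0\}$. Then \eqref{bad} holds, and the proof of Proposition~\ref{notlsc} applies.
\end{proof}

\section{Conclusions and final remarks}

Together with \cite{GGU}, our results give the exact thickness range in which each of the three models has minimizers for all dead loads, for midsurfaces of class $C^3$. For Models I and II it is the geometric range \eqref{geom}. For Model III it is the part of that range where $h\le h_*$, the endpoint included.

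Above $h_*$, the energy of Model III is still coercive. By Proposition~\ref{ground} and \eqref{korn}, the reference configuration is still the unique minimizer in the absence of loads. What fails is rank-one convexity at large stretch. Models I and III differ only in the quadratic volumetric term, so the loss of minimizers is caused by the Taylor expansion of that term.

Two questions remain open. We do not know whether the $C^3$ assumption in Theorem~\ref{nonexistence} can be lowered to $C^2$. The load constructed there has small support but need not have small norm, and we do not know whether all sufficiently small loads admit minimizers when $h>h_*$.

\end{document}
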